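\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bk}{\boldsymbol k}
\newcommand{\bp}{\boldsymbol p}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
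\newcommand{\eps}{\varepsilon}
\newcommand{\VP}{\mathrm{VP}}
\newcommand{\VNP}{\mathrm{VNP}}
\newcommand{\sP}{\#\mathrm P}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\size}{size}

\title{Hyperdeterminants are as hard as permanents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{15A69, 14M25, 13P15, 68Q17}

\begin{document}

\begin{abstract}
The hyperdeterminant of a tensor is the $\mathcal A$-discriminant of a product of simplices. It was conjectured in [Hillar--Lim 2013] that the hyperdeterminant of three-way tensors is $\VNP$-hard, and that evaluating its absolute value on tensors with entries $0$ and $1$ is $\sP$-hard.

We prove both statements. A circuit for the hyperdeterminant of any three-way format whose sides exceed $12m^2$ gives, with polynomial overhead, a circuit for the $m\times m$ permanent. The same holds for cubical formats of every order, with another constant. For cubical formats we also prove that modular evaluation is $\sP$-hard on integer entries written in unary. The proof applies a prism-by-prism analysis to the tangent cones of the hyperdeterminant along a curve of Hankel tensors.
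\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The hyperdeterminant $\Det$ is the polynomial in the entries of a tensor that vanishes when the associated multilinear form has a singular point \cite[Chapter 14]{GKZ}. By the Cayley trick, it is also the discriminant of the multilinear system formed by the slices. We write formats as $(k_1+1)\times\cdots\times(k_d+1)$ with $k_1\le\cdots\le k_d$. As for games \cite{APS,NPST}, we call a format \emph{strictly balanced}, \emph{on-boundary} or \emph{unbalanced} according to whether $k_d$ is smaller than, equal to or larger than $k_1+\cdots+k_{d-1}$. The hyperdeterminant exists in the first two cases. For $d=2$ it is the determinant, which is easy to compute.

For $d=3$, Hillar and Lim \cite[Conjecture 13.1]{HL} conjectured that it is as hard to evaluate as the permanent: the polynomial $\Det$ should be $\VNP$-hard, and computing $|\Det|$ on $0/1$ tensors should be $\sP$-hard. They also expected these statements to persist for cubical formats $n\times n\times n$. Hardness results of this kind are known for Cayley's combinatorial hyperdeterminant \cite{Bar,Gur}, which is a different polynomial. For $\Det$ itself, Joux and Narayanan \cite{JN} gave circuit upper bounds in on-boundary formats. Narayanan \cite{Nar} proved that deciding $\Det=0$ is NP-hard under randomized reductions for $d\ge4$, and recorded $\VNP$-hardness as a long-standing conjecture for all $d\ge 3$. See also \cite{Maj} on the vanishing problem, which we do not treat. This paper proves the two conjectures on evaluation.

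The obstacle is that $\Det$ has exponential degree. When a hard system is placed inside a larger tensor, it contributes one factor among many, usually with exponential multiplicity. A degeneration may separate this factor from the others, but the limit cannot in general be recovered by interpolation. Indeed, unless $\VP=\VNP$, no affine substitution turns a hyperdeterminant of polynomial size into the permanent (Proposition~\ref{prop:projection}). We therefore understand $\VNP$-hardness in the sense of circuits. Write $\size(f)$ for the least size of an arithmetic circuit over $\bC$ computing $f$, and $n=k_d+1$ for the largest side.

\begin{theorem*}[On-boundary formats, Corollaries \ref{cor:boundary-circuit} and \ref{cor:boundary-count}]
For every three-way on-boundary format with $k_1\ge6m^2$,
\[
\size(\per_m)\le n^{O(1)}\size(\Det).
\]
For on-boundary tensors $T$ with entries in $\{0,1\}$, it is $\sP$-hard to compute the last $B$ binary digits of $|\Det(T)|$, and also to approximate $|\Det(T)|$ with relative error $2^{-B}$. Here $B$ is given in unary.
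\end{theorem*}

\begin{theorem*}[Strictly balanced formats, Corollaries \ref{cor:strict-circuit} and \ref{cor:strict-count}]
Fix $d\ge3$. Consider a cubical format of order $d$, or any strictly balanced format if $d=3$. If $k_1\ge6(d-1)m^2$, then
\[
\size(\per_m)\le n^{O(1)}\size(\Det).
\]
For cubical tensors $T$ of order $d$ with nonnegative integer entries written in unary, it is $\sP$-hard to compute $|\Det(T)|$ modulo an integer given in binary.
\end{theorem*}

The reductions are deterministic, and the circuit reductions involve no approximation. Thus $\VP\ne\VNP$ implies that the $n\times n\times n$ hyperdeterminant has no circuits of polynomial size. A proof of $\VP\neq\VNP$ has recently been announced \cite{OAI}; none of our results depends on it. One combination in the conjecture of Hillar and Lim is not reached: we prove $\sP$-hardness for $0/1$ tensors and for cubical tensors, but not for tensors that are both.

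Neuhaus, Portakal, Sodomaco and Tung \cite{NPST} treat the discriminant of a multilinear system as an $\mathcal A$-discriminant and compute its degree face by face. The nontrivial local weights sit on the \emph{prisms}, the faces that are products of simplices, and the outcome depends on whether the format is strictly balanced or on-boundary. Similar bookkeeping appears here for the polynomial rather than its degree. At suitable singular tensors, the tangent cone of $\Det$ is a product of hyperdeterminants of prisms (Theorem~\ref{thm:cone}), and the balance condition singles out one on-boundary prism (Lemma~\ref{lem:isolate}). The weights in \cite{NPST} are Euler obstructions. We only need one exponent to be positive, and we prove this directly.

Section~\ref{sec:boundary} handles on-boundary formats. Section~\ref{sec:curve} studies a curve of tensors that meets the hypersurface $\Det=0$ in only linearly many points. Along this curve, tangent cones can be reached by polynomial interpolation. Section~\ref{sec:strict} combines the two.

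\section{Preliminaries}

Let $P_k$ be the space of polynomials in $t$ of degree at most $k$, with $P_{-1}=0$. We write $[t^s]f$ for a coefficient of $f$, and $\ord_r f$ for its order of vanishing at $r$. A \emph{tensor of format} $\bk=(k_1,\dots,k_d)$ is a multilinear form $T$ on
\[
V\coloneqq P_{k_1}\times\cdots\times P_{k_d}.
\]
Its entries are the numbers $T(t^{i_1},\dots,t^{i_d})$. Put $D\coloneqq k_1+\cdots+k_d$. The format is \emph{balanced} if $2k_i\le D$ for all $i$. A \emph{singular point} of $T$ is a point $\xi\in V$, with all $d$ components nonzero, at which the differential $\mathrm dT(\xi)$ vanishes. We call $T$ \emph{singular} if it has such a point.

\begin{theorem}[{\cite[Chapter 14, Sections 1--3]{GKZ}}]\label{thm:GKZ}
\leavevmode
\begin{enumerate}
\item The singular tensors form an irreducible variety. It is a hypersurface exactly when $\bk$ is balanced. Its equation $\Det$, normalized up to sign to have coprime integer coefficients, is a relative invariant of $\prod_i\mathrm{GL}(P_{k_i})$.
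\item The degree of $\Det$ is the coefficient of $z^{\bk}$ in $\bigl(1-\sum_{i\ge2}(i-1)e_i(z)\bigr)^{-2}$, where the $e_i$ are the elementary symmetric polynomials. For fixed $d$ it is therefore $2^{O(D)}$.
\item If $k_d=k_1+\cdots+k_{d-1}$, then $\Det(T)=0$ exactly when the slices $T(\cdot,\dots,\cdot,t^j)$ have a common zero in $\bP^{k_1}\times\cdots\times\bP^{k_{d-1}}$. The tensor with slices $[t^j](f_1\cdots f_{d-1})$ has hyperdeterminant $\pm1$.
\end{enumerate}
\end{theorem}

For bilinear forms $F_0,\dots,F_{a+b}$ in $x=\sum x_it^i\in P_a$ and $y=\sum y_jt^j\in P_b$, let $\Res(F_0,\dots,F_{a+b})$ be the hyperdeterminant of the tensor with these slices. We fix its sign so that it equals $1$ when $F_k=[t^k](xy)$ for all $k$. It is the resultant of the system, so it satisfies the Poisson formula: if $\Res(F_0,\dots,F_{a+b})\ne0$, then
\begin{equation}\label{eq:poisson}
\frac{\Res(F_0+\eps G,F_1,\dots,F_{a+b})}{\Res(F_0,F_1,\dots,F_{a+b})}=\prod_\xi\Bigl(1+\eps\,\frac{G(\xi)}{F_0(\xi)}\Bigr).
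\end{equation}
Here $\xi$ runs over the common zeros of $F_1,\dots,F_{a+b}$ in $\bP^a\times\bP^b$, with multiplicities.

Arithmetic circuits use additions, multiplications and complex constants. Hardness for $\sP$ refers to polynomial-time Turing reductions. By Valiant's theorems, the permanent is $\VNP$-complete \cite{Val1}, and the permanent of $0/1$ matrices is $\sP$-hard \cite{Val2}. Since $\Det(T)$ can have exponentially many digits, we ask only for polynomially many of them, or for a residue. Approximations are given in floating-point form, with the exponent in binary.

\section{The complexity of the hyperdeterminant for on-boundary formats}\label{sec:boundary}

\subsection{Roadmap for the reduction}
The coefficient of $\eps$ in \eqref{eq:poisson} is a sum over exponentially many solutions. We build bilinear systems in which some of the solutions contribute the terms of a formula for the permanent. The unwanted solutions cannot be removed. However, the systems depend on two parameters, and one coefficient in these parameters receives only the wanted terms. Section~\ref{subsec:triangular} introduces the class of systems, Section~\ref{subsec:permanent} gives the construction, and Section~\ref{subsec:01} reduces the entries to $0$ and $1$.

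\subsection{Triangular systems and their traces}\label{subsec:triangular}

\begin{definition}
A \emph{triangular system} of size $(a,b)$ is a list $F=(F_1,\dots,F_{a+b})$ of bilinear forms on $P_a\times P_b$ of the shape
\[
F_k=[t^k](xy)+\sum_{i+j<k}c_{ijk}\,x_iy_j .
\]
If $\ord_0x=i$ and $\ord_0y=j$ with $i+j>0$, then $F_{i+j}(x,y)=x_iy_j\ne0$. We may therefore normalize all solutions by $x_0=y_0=1$. The \emph{trace} $\Tr_F(G)$ of a bilinear form $G$ is the sum of its values at the solutions, counted with multiplicities.
\end{definition}

\begin{lemma}\label{lem:trace}
A triangular system has finitely many solutions $\xi$, and
\[
\Res(x_0y_0+\eps G,F)=\prod_\xi\bigl(1+\eps G(\xi)\bigr)=1+\eps\Tr_F(G)+O(\eps^2).
\]
The trace is linear in $G$ and is a polynomial of degree at most $a+b$ in the $c_{ijk}$. It has integer coefficients.
\end{lemma}
\begin{proof}
Give the coefficient of $x_iy_j$ in the $k$-th slice the weight $i+j-k$. By relative invariance, $\Res$ is homogeneous for this weight. Its weight is zero, because it does not vanish on the slices $[t^k](xy)$. The system $(x_0y_0,F)$ has no nonzero entry of positive weight, so its resultant does not involve the $c_{ijk}$ and equals $1$. Now \eqref{eq:poisson} applies. A monomial in the coefficient of $\eps$ has exactly one factor from $G$, of weight at most $a+b$. Hence it has at most $a+b$ factors $c_{ijk}$.
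\end{proof}

\begin{example}
Let $F_1=x_0y_1+x_1y_0-c_1x_0y_0$ and $F_2=x_1y_1-c_2x_1y_0-c_3x_0y_0$. The solutions satisfy $x_1^2+(c_2-c_1)x_1+c_3=0$, so $\Tr_F(x_1y_1)=c_2(c_1-c_2)+2c_3$.
\end{example}

\begin{lemma}\label{lem:pad}
Let $F$ have size $(a,b)$, and let $F'$ be the system of size $(a+a',b+b')$ with the same nonzero coefficients $c_{ijk}$. Then $F$ and $F'$ have the same solutions with $x_ay_b\ne0$, and the multiplicities for $F'$ are $\binom{a'+b'}{a'}$ times those for $F$. In particular,
\[
\Tr_{F'}(x_ay_b)=\binom{a'+b'}{a'}\Tr_F(x_ay_b).
\]
\end{lemma}
\begin{proof}
The last $a'+b'$ equations of $F'$ say that $\deg(xy)\le a+b$. On the open set $x_ay_b\ne0$ they cut out $W=\bP(P_a)\times\bP(P_b)$, which has the expected codimension, with some multiplicity $\nu$. The other equations restrict to $F$ on $W$. It remains to find $\nu$.

At a general point of $W$, the multiplication map $W\to\bP(P_{a+b})$ is a local isomorphism. So $\nu$ is the local degree at that point of the multiplication map $\bP(P_{a+a'})\times\bP(P_{b+b'})\to\bP(P_{a+b+a'+b'})$. A general polynomial near $xy$ has $a'+b'$ distinct roots near infinity, and any $a'$ of them can be given to the first factor.
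\end{proof}

\subsection{The permanent as a combination of traces}\label{subsec:permanent}

Let $A$ be an $m\times m$ matrix and put $K\coloneqq4m^2$. For $1\le r\le2m$, let $\varphi_r(u)=\sum_e\varphi_{r,e}u^e$ be the odd polynomial of degree less than $2m$ determined by
\[
\varphi_r(v)=\delta_{rv},\qquad\varphi_{m+r}(v)=A_{rv}\qquad(1\le r,v\le m).
\]
Take a parameter $\eta$ and a polynomial $Q=\prod_{i=1}^{\ell}(1-u_it)$. For $x\in P_{K+\ell-m}$ and $y\in P_m$, define bilinear forms
\begin{equation}\label{eq:gates}
R_0\coloneqq x_0y_0,\qquad R_r\coloneqq\eta\sum_{e=1}^{2m-1}\varphi_{r,e}\,[t^{2m(r-1)+e}]\Bigl(-\frac{t\,y'x}{Q}\Bigr)\qquad(1\le r\le2m),
\end{equation}
where the quotient is expanded as a power series in $t$. Set
\begin{equation}\label{eq:system}
C\coloneqq\sum_{r=0}^{2m}R_r\,t^{2mr},\qquad F_k\coloneqq[t^k](xy-QC)\qquad(1\le k\le K+\ell).
\end{equation}
For $r\ge1$, the form $R_r$ involves only monomials $x_iy_j$ with $i+j<2mr$. Hence $F$ is a triangular system of size $(K+\ell-m,m)$.

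Part of this system is equivalent to products of linear forms. Its solutions therefore split according to subsets, as for the games of McKelvey and McLennan \cite{MM}.

\begin{lemma}\label{lem:split}
There are symmetric polynomials $\psi_j$ in $j$ variables, for $0\le j\le m$, which do not depend on $\ell$, such that
\[
\Tr_F(R_{2m})=\sum_{S\subseteq\{1,\dots,\ell\},\ |S|\le m}\psi_{|S|}\bigl((u_i)_{i\in S}\bigr).
\]
Their coefficients are polynomials in $A$ and $\eta$, of degree at most $K+1$ in $\eta$. Moreover,
\[
[\eta^{2m}]\,\psi_m(u_1,\dots,u_m)=\prod_{r=1}^{2m}\ \sum_{i=1}^m\varphi_r(u_i).
\]
\end{lemma}
\begin{proof}
The trace is a polynomial in the $u_i$, so we may assume that they are distinct and nonzero. The polynomial $H=xy-QC$ has degree at most $K+\ell$ and no constant term. By the Chinese remainder theorem, an invertible linear change of the equations turns $F$ into
\[
[t^k](H/Q)=0\quad(1\le k\le K),\qquad x(1/u_i)\,y(1/u_i)=0\quad(1\le i\le\ell).
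\]
Intersection multiplicities are additive. So the cycle of solutions is the sum over $S$ of the cycles obtained by replacing the products with $y(1/u_i)$ for $i\in S$ and with $x(1/u_i)$ for $i\notin S$. This cycle is zero if $|S|>m$. Otherwise put $Q_S=\prod_{i\in S}(1-u_it)$. The linear conditions say that
\[
y=Q_S\,\bar y,\qquad x=(Q/Q_S)\,\bar x,\qquad\bar y\in P_{m-|S|},\quad\bar x\in P_{K-m+|S|}.
\]
The remaining equations are $[t^k](\bar x\bar y-C)=0$ for $1\le k\le K$, and the series in \eqref{eq:gates} becomes $-t(Q_S\bar y)'\bar x/Q_S$. This is a triangular system in $(\bar x,\bar y)$. Its coefficients, and those of $R_{2m}$, are polynomials in $A$, $\eta$ and the coefficients of $Q_S$ alone, of degree at most one in $\eta$. Let $\psi_{|S|}$ be the trace of $R_{2m}$ for this system. Lemma~\ref{lem:trace} gives the first two claims.

If $|S|=m$, then $\bar y=1$, and there is a single simple solution, with $\bar x=C$. We have $-tQ_S'/Q_S=\sum_{e\ge1}s_et^e$, where $s_e=\sum_{i\in S}u_i^e$. At this solution $R_0=1$ and
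\[
R_r=\eta\sum_{j<r}R_j\sum_e\varphi_{r,e}\,s_{2m(r-1-j)+e}.
\]
By induction, $R_r$ has degree at most $r$ in $\eta$, and only $j=r-1$ contributes to $\eta^r$. Since $\sum_e\varphi_{r,e}s_e=\sum_{i\in S}\varphi_r(u_i)$, the last claim follows.
\end{proof}

\begin{theorem}\label{thm:permanent}
Let $a\ge6m^2$ and $b\ge m$. There are $O(m^3)$ triangular systems $F^{(\iota)}$ of size $(a,b)$, monomials $G^{(\iota)}$ and rational numbers $\gamma_\iota$ such that
\[
\per(A)=\sum_\iota\gamma_\iota\Tr_{F^{(\iota)}}(G^{(\iota)}).
\]
The coefficients of $F^{(\iota)}$ are affine-linear functions of $A$ over $\bQ$. All these data can be computed in time polynomial in $a+b$.
\end{theorem}
\begin{proof}
For an integer $\lambda\ge0$, take $Q=\prod_{v=1}^m(1-v^2t^2)^\lambda$ in \eqref{eq:system}. Then $\ell=2m\lambda$, and each of $\pm1,\dots,\pm m$ occurs $\lambda$ times among the $u_i$. Let $\Psi(\lambda,\eta)=\Tr_F(R_{2m})$. The number of subsets $S$ that contain $n_u$ copies of each value $u$ is $\prod_u\binom{\lambda}{n_u}$, a polynomial of degree $|S|$ in $\lambda$. By Lemma~\ref{lem:split}, $\Psi$ is a polynomial of degree at most $m$ in $\lambda$ and at most $K+1$ in $\eta$. Writing $\epsilon_v=n_v-n_{-v}$, we get
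\[
[\lambda^m\eta^{2m}]\,\Psi=\sum_{\sum_un_u=m}\ \frac1{\prod_un_u!}\ \prod_{v=1}^m\epsilon_v\ \prod_{r=1}^m\sum_{v=1}^mA_{rv}\epsilon_v .
\]
A term vanishes unless $n_v+n_{-v}\ge1$ for all $v$, and then $n_v+n_{-v}=1$ for all $v$. So the sum runs over $\epsilon\in\{\pm1\}^m$. Summing over the signs keeps only the monomials of the last product that contain every $\epsilon_v$, as in Glynn's formula \cite{Gly}. The result is $2^m\per(A)$.

By interpolation, $\per(A)$ is a rational combination of the values $\Psi(\lambda,\eta)$ at integers $0\le\lambda\le m$ and $0\le\eta\le K+1$. The last equation of \eqref{eq:system} reads
\[
x_{K+\ell-m}\,y_m=\bigl((-1)^m\,m!^2\bigr)^\lambda R_{2m}.
\]
Hence $\Psi(\lambda,\eta)$ is a known multiple of the trace of the top monomial $x_{K+\ell-m}\,y_m$. Since $K+\ell-m\le6m^2$, Lemma~\ref{lem:pad} brings every system to size $(a,b)$.
\end{proof}

\begin{corollary}\label{cor:boundary-circuit}
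For a three-way on-boundary format with $k_1\ge6m^2$, we have $\size(\per_m)\le n^{O(1)}\size(\Det)$.
\end{corollary}
\begin{proof}
Run a circuit for $\Det$ over $\bC[\eps]/(\eps^2)$, which multiplies its size by a constant. By Lemma~\ref{lem:trace}, this computes traces for systems of size $(k_1,k_2)$. Now apply Theorem~\ref{thm:permanent}.
\end{proof}

\subsection{Tensors with entries \texorpdfstring{$0$ and $1$}{0 and 1}}\label{subsec:01}

\begin{lemma}\label{lem:01}
Let $F$ be a triangular system of size $(a,b)$ with integer coefficients, and let $c,c'$ be positive integers. One can construct in polynomial time an on-boundary $0/1$ tensor $T$ and an integer $h$ such that
\[
\Det(T)=\pm\,c^{h}\prod_\xi\Bigl(1+\frac{c'}{c}\,(x_ay_b)(\xi)\Bigr),
\]
where $\xi$ runs over the solutions of $F$, with multiplicities.
\end{lemma}
\begin{proof}
Put $N=a+b$. Enlarge $F$ to size $(N+e,b)$ as in Lemma~\ref{lem:pad}, with $e$ to be chosen, and add the slice $F_0=c\,x_0y_0+c'x_ay_b$. By Lemmas \ref{lem:trace} and \ref{lem:pad}, the resultant has the stated value, with $h=\binom{N+e+b}{b}$ the number of solutions of the enlarged system.

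For $k\le N$ write $F_k=\sum_j\ell_{kj}\,y_j$. The $\ell_{kj}$ are integer linear forms in $x_0,\dots,x_N$ and do not depend on $e$. Extend the list $w_0=x_0,\dots,w_N=x_N$ by steps
\[
w_i=-\sum_{j\in I_i}w_j,\qquad I_i\subseteq\{0,\dots,i-1\},\quad|I_i|\le2 .
\]
Such steps can negate, copy, add and double. So every $\ell_{kj}$ occurs in the list after polynomially many steps. Let $e$ be their number. Introduce coordinates $z_i$ by the unimodular substitution
\[
x_i=z_i\quad(i\le N),\qquad x_i=z_i+\sum_{j\in I_i}z_j\quad(N<i\le N+e).
\]
Then $z_i\equiv w_i$ modulo the span of $x_{N+1},\dots,x_{N+e}$.

The slices $F_k=[t^k](xy)$ with $k>N$ force $x_{N+1}=\cdots=x_{N+e}=0$. Adding multiples of these variables to the $\ell_{kj}$ therefore does not change whether the resultant vanishes. As a polynomial in the added coefficients, the resultant is either zero or nowhere zero, so it is constant. We may thus replace each $\ell_{kj}$ by a single coordinate $z_i$. All slices now have coefficients $0$ and $1$ in the coordinates $(z,y)$.
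\end{proof}

\begin{corollary}\label{cor:boundary-count}
Given an on-boundary three-way $0/1$ tensor $T$ and $B$ in unary, it is $\sP$-hard to compute $|\Det(T)|$ modulo $2^B$, and it is $\sP$-hard to approximate $|\Det(T)|$ with relative error $2^{-B}$.
\end{corollary}
\begin{proof}
Let $A$ be a $0/1$ matrix. Use the systems in the proof of Theorem~\ref{thm:permanent} before their enlargement. Replacing $c_{ijk}$ by $\nu^{k-i-j}c_{ijk}$ multiplies $\Tr_F(x_ay_b)$ by $\nu^{a+b}$, so we can make their coefficients integers. Then $\gamma\per(A)$ is an integer combination of traces $\Tr_F(x_ay_b)$, for a positive integer $\gamma$ of polynomial length.

For the first problem, choose $B'\ge2$ with $2^{B'}>\gamma\,m!$ and apply Lemma~\ref{lem:01} with $c=1$ and $c'=2^{B'}$. Then
\[
|\Det(T)|\equiv\pm\bigl(1+2^{B'}\Tr_F(x_ay_b)\bigr)\pmod{2^{2B'}}.
\]
The sign is visible modulo $4$. We obtain every trace modulo $2^{B'}$, and hence $\per(A)$.

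For the second problem, we bound the solutions. Let $\Gamma\ge1$ bound the $|c_{ijk}|$, put $N=a+b$, and let $\rho$ be the largest absolute value of a root of $t^N(xy)(1/t)$. Then $|x_iy_j|\le\binom ai\binom bj\rho^{i+j}$. If $\rho\ge1$, the equations give $|[t^k](xy)|\le2^N\Gamma\rho^{k-1}$ for $k\ge1$, and so $\rho^N\le N2^N\Gamma\rho^{N-1}$. Thus $\sum_\xi|(x_ay_b)(\xi)|\le2^\beta$ for a computable and polynomially bounded integer $\beta\ge1$. Apply Lemma~\ref{lem:01} with $c=2^{B'}$, $c'=1$ and $B'=2\beta+3$. Then
\[
\Bigl|\,2^{-B'h}|\Det(T)|-1-2^{-B'}\Tr_F(x_ay_b)\Bigr|\le2^{2\beta-2B'}=2^{-B'-3}.
\]
An approximation with relative error $2^{-2B'}$ therefore determines the integer $\Tr_F(x_ay_b)$.
\end{proof}

\section{The hyperdeterminant along a curve of Hankel tensors}\label{sec:curve}

A linear functional $\cL$ on $P_D$ defines the Hankel tensor $(f_1,\dots,f_d)\mapsto\cL(f_1\cdots f_d)$. Our curve consists of the Hankel tensors $T_\alpha$ of the functionals
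\[
\cL_\alpha(t^s)\coloneqq(\alpha)_s=\alpha(\alpha+1)\cdots(\alpha+s-1).
\]
For $\alpha>0$ these numbers are the moments of the Gamma distribution. Hyperdeterminants of symmetric tensors were studied by Oeding \cite{Oed}. What we need here is the exact set of singular members of this one curve.

\subsection{Classical moment tensors are nonsingular}
The next proof uses the differential equation of a classical weight. It is related to Osgood's use of differential equations to bound rational approximations of power series \cite{Osg}.

\begin{lemma}\label{lem:pearson}
Work over an algebraically closed field of characteristic zero or larger than $D$. Let $0\ne\sigma\in P_2$ and $\tau\in P_1$. Let $\cL\ne0$ satisfy $\cL(\sigma W'+\tau W)=0$ for all $W\in P_{D-1}$. Suppose that $(f_1,\dots,f_d)$ is a singular point of the Hankel tensor of $\cL$, and put $f=f_1\cdots f_d$. Then one of the following holds for some integer $j$:
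\begin{enumerate}
\item $j\sigma'(r)+\tau(r)=0$ for a root $r$ of $\sigma$, and $0\le j\le\ord_rf-2$;
\item $j\,[t^2]\sigma+[t]\tau=0$, and $\deg f<j<D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that neither holds. Let $\cM$ be the space of rational functions $\phi$ with $f\phi\in P_D$, and let $\cN$ be the subspace where $\cL(f\phi)=0$. Put $\mu_r=\ord_rf$. The space $\cM$ is spanned by the $(t-r)^{-i}$ with $1\le i\le\mu_r$ and the $t^i$ with $0\le i\le D-\deg f$. Since the point is singular, $\cN$ contains $1$, contains $(t-r)^{-1}$ when $\mu_r\ge1$, and contains $t$ when $\deg f<D$. If $f\phi\in P_{D-1}$, then $\cN$ also contains
\[
\cD\phi\coloneqq\sigma\phi'+(\sigma f'/f+\tau)\phi .
\]

Take $\phi=(t-r)^{-i}$ with $1\le i\le\mu_r$. Then $\cD\phi$ has no pole at infinity and at most simple poles at the other roots of $f$. Its expansion at $r$ starts with
\[
\sigma(r)(\mu_r-i)(t-r)^{-i-1}\ \text{ if }\sigma(r)\ne0,\qquad\bigl((\mu_r-i)\sigma'(r)+\tau(r)\bigr)(t-r)^{-i}\ \text{ if }\sigma(r)=0.
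\]
The first coefficient is nonzero for $i<\mu_r$, and the second for $i\ge2$. By induction, $(t-r)^{-i}\in\cN$ for all $1\le i\le\mu_r$.

For $\phi=t^i$ with $1\le i<D-\deg f$, the expansion of $\cD\phi$ at infinity starts with the nonzero term $\bigl((i+\deg f)[t^2]\sigma+[t]\tau\bigr)t^{i+1}$. A second induction gives $\cN=\cM$. This means $\cL=0$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:nonsingular}
Over a field as in Lemma~\ref{lem:pearson}, let $(f_1,\dots,f_d)$ be a singular point of $T_\alpha$. Then $\alpha=-M$ for an integer $M$ with $0\le M\le\ord_0(f_1\cdots f_d)-2\le D-2$. Over $\bC$, the Hankel tensor of the standard Gaussian moments is nonsingular.
\end{corollary}
\begin{proof}
Take $(\sigma,\tau)=(t,\alpha-t)$ and $(\sigma,\tau)=(1,-t)$, respectively.
\end{proof}

\begin{example}
The pair $(\sigma,\tau)=(t-t^2,1-2t)$ shows that the Hilbert tensor, with entries $1/(i_1+\cdots+i_d+1)$, is nonsingular in every format.
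\end{example}

\subsection{The tangent cone as a product over prisms}
Let $\bk$ be balanced, and fix an integer $0\le M\le D-2$. Since $(-M)_s=0$ for $s>M$,
\begin{equation}\label{eq:limit}
T_{-M}(f_1,\dots,f_d)=[t^M](\chi f_1\cdots f_d),\qquad\chi\coloneqq\sum_{s=0}^M(-M)_s\,t^{M-s},\qquad\chi(0)\ne0 .
\end{equation}

\begin{definition}
For $\bp=(p_1,\dots,p_d)$ with $0\le p_i\le k_i$, put $|\bp|\coloneqq\sum_ip_i$ and define the \emph{prism}
\[
V_{\bp}\coloneqq t^{p_1}P_{k_1-p_1}\times\cdots\times t^{p_d}P_{k_d-p_d}\subseteq V.
\]
It corresponds to a face of $\Delta_{k_1}\times\cdots\times\Delta_{k_d}$, and tensors restrict on it to tensors of format $\bk-\bp$. We call $\bp$ \emph{$M$-singular} if $|\bp|-p_i>M$ for all $i$. The \emph{order vector} of $(f_1,\dots,f_d)$ is $(\ord_0f_1,\dots,\ord_0f_d)$.
\end{definition}

\begin{lemma}\label{lem:singular-locus}
A point with nonzero components is singular for $T_{-M}$ exactly when its order vector $\bp$ is $M$-singular.
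\end{lemma}
\begin{proof}
Sufficiency follows from \eqref{eq:limit}. Conversely, at a singular point $|\bp|\ge M+2$ by Corollary~\ref{cor:nonsingular}. If $|\bp|-p_i\le M$, then $s=M-|\bp|+p_i$ satisfies $0\le s\le k_i$. Replacing $f_i$ by $t^s$ gives a nonzero value in \eqref{eq:limit}, a contradiction.
\end{proof}

\begin{lemma}\label{lem:fields}
Let $\xi$ be a singular point of $T_{-M}$ with order vector $\bp$. For every $v\in V_{\bp}$ there is a holomorphic vector field $\tilde v$ near $\xi$ with $\tilde v(\xi)=v$ and $\mathrm dT_{-M}(\tilde v)\equiv0$.
\end{lemma}
\begin{proof}
Near $\xi$ we can factor $f_i=g_ih_i$ holomorphically, where $g_i$ is monic of degree $p_i$ and equals $t^{p_i}$ at $\xi$, and $h_i\in P_{k_i-p_i}$ satisfies $h_i(0)\ne0$. Write $g=\prod_ig_i=\sum_s\kappa_st^s$ and $U=\chi\prod_ih_i$, so that $T_{-M}=[t^M](gU)$. Let $v=(t^{p_i}v_i)_i$. The field $v^\flat=(g_iv_i)_i$ equals $v$ at $\xi$, and $\mathrm dT_{-M}(v^\flat)$ is a combination of $\kappa_0,\dots,\kappa_M$ with holomorphic coefficients. It suffices to write each of these $\kappa_s$ as $\mathrm dT_{-M}(X)$ for a field $X$ that vanishes at $\xi$.

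For $0\le j\le M$, divide with remainder, $t^{j+1}g_i'=q_{ij}g_i+r_{ij}$, and set $X_j=(r_{ij}h_i)_i$. At $\xi$ we have $q_{ij}=p_it^j$ and $r_{ij}=0$, so $X_j(\xi)=0$. With $q_j=\sum_iq_{ij}$,
\[
\mathrm dT_{-M}(X_j)=[t^M]\bigl(U(t^{j+1}g'-q_jg)\bigr)=\sum_{s=0}^Mc_{js}\kappa_s,\qquad c_{js}=[t^{M-s}]\bigl(U(st^j-q_j)\bigr).
\]
At $\xi$ we have $c_{js}=(s-|\bp|)\,[t^{M-s-j}]U$. This is zero for $s+j>M$. It is nonzero for $s+j=M$, because $|\bp|>M$. So the matrix $(c_{js})$ is invertible near $\xi$, and the claim follows.
\end{proof}

Let $\Phi_M(E)$ be the nonzero homogeneous part of lowest degree of the polynomial $E\mapsto\Det(T_{-M}+E)$. The next theorem is an explicit instance of the duality between tangent cones and limits of tangent hyperplanes due to L\^e and Teissier \cite{LT}. We give a direct proof.

\begin{theorem}\label{thm:cone}
There are a constant $c\ne0$ and integers $e_{\bp}\ge0$ such that
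\[
\Phi_M(E)=c\prod_{\bp}\Det\bigl(E|_{V_{\bp}}\bigr)^{e_{\bp}},
\]
where $\bp$ runs over the $M$-singular vectors with $\bk-\bp$ balanced. If such a $\bp$ is coordinatewise minimal among all $M$-singular vectors, then $e_{\bp}\ge1$.
\end{theorem}
\begin{proof}
Write $T=T_{-M}$. As $\delta\to0$, the polynomials $\delta^{-\deg\Phi_M}\Det(T+\delta E)$ converge to $\Phi_M(E)$, locally uniformly in $E$.

Suppose that $\Phi_M(E)=0$. Apply Hurwitz's theorem on a line through $E$ on which $\Phi_M$ is not identically zero. It gives nonzero $\delta_\nu\to0$ and $E_\nu\to E$ such that $T+\delta_\nu E_\nu$ has a singular point $\xi_\nu$. We may assume that the components of $\xi_\nu$ have norm one and that $\xi_\nu\to\xi$. Then $\xi$ is singular for $T$, so its order vector $\bp$ is $M$-singular. For $v\in V_{\bp}$, Lemma~\ref{lem:fields} gives $\mathrm dE_\nu(\xi_\nu)(\tilde v(\xi_\nu))=0$. In the limit, $\xi$ is a singular point of $E|_{V_{\bp}}$. Thus the zero set of $\Phi_M$ lies in the union of the irreducible varieties $\{E: E|_{V_{\bp}}\text{ is singular}\}$, taken over the $M$-singular $\bp$. By Theorem~\ref{thm:GKZ}, those with $\bk-\bp$ unbalanced have codimension at least two. The factorization follows.

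Now let $\bp$ be minimal, and let $\xi$ have order vector $\bp$. Write $V=V_{\bp}\oplus Z$ with $Z=\prod_iP_{p_i-1}$. For $v\in V_{\bp}$ we have $\mathrm dT(\zeta)(v)=\mathrm dT(\zeta)(v-\tilde v(\zeta))$. Hence
\begin{equation}\label{eq:small}
\bigl\|\mathrm dT(\zeta)|_{V_{\bp}}\bigr\|\le o(1)\,\bigl\|\mathrm dT(\zeta)|_Z\bigr\|\qquad\text{as }\zeta\to\xi .
\end{equation}
Consider the map $\xi+Z\to Z^*$ given by $\zeta\mapsto\mathrm dT(\zeta)|_Z$. By \eqref{eq:small}, a zero of this map near $\xi$ is a singular point of $T$. Its order vector is at most $\bp$, hence equal to $\bp$, so the zero is $\xi$ itself. A holomorphic map between spaces of equal dimension is open at an isolated point of a fiber.

Let $E$ satisfy $\mathrm dE(\xi)|_{V_{\bp}}=0$. By openness, there are points $\zeta_\delta\to\xi$ with $\mathrm dT(\zeta_\delta)|_Z=-\delta\,\mathrm dE(\xi)|_Z$. Together with \eqref{eq:small}, this gives $\mathrm d(T+\delta E)(\zeta_\delta)=o(\delta)$. The linear map $E'\mapsto\mathrm dE'(\zeta)$ has constant rank for $\zeta$ near $\xi$. So we can subtract a tensor of size $o(\delta)$ from $T+\delta E$ to make $\zeta_\delta$ a singular point. It follows that $\Phi_M(E)=0$. Points with order vector $\bp$ are dense in $V_{\bp}$, so these tensors $E$ are dense in the hypersurface $\Det(E|_{V_{\bp}})=0$. Hence $e_{\bp}\ge1$.
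\end{proof}

Let $\dot T$ denote the derivative of $T_\alpha$ with respect to $\alpha$ at $\alpha=-M$.

\begin{lemma}\label{lem:transverse}
If $|\bp|>M$, then $\dot T|_{V_{\bp}}$ is a nonzero multiple of the tensor $T_{|\bp|-M}$ of format $\bk-\bp$. Consequently $\Phi_M(\dot T)\ne0$.
\end{lemma}
\begin{proof}
The derivative of $(\alpha)_{|\bp|+s}$ at $-M$ is $(-1)^MM!\,(|\bp|-M-1)!\,(|\bp|-M)_s$. This proves the first claim. The second follows from Corollary~\ref{cor:nonsingular} and Theorem~\ref{thm:cone}.
\end{proof}

\begin{example}
For $\bk=(1,1,1)$, Cayley's formula gives $\Det(T_\alpha)=4\alpha^2(\alpha+1)$. For both $M=0$ and $M=1$, the only vector in the product of Theorem~\ref{thm:cone} is $\bp=(1,1,1)$. The forms $\Phi_0$ and $\Phi_1$ are nonzero multiples of $E(t,t,t)^2$ and $E(t,t,t)$. For $M=0$ the vector $(1,1,0)$ is also $M$-singular, but its prism is unbalanced.
\end{example}

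\subsection{Polynomial dependence along the curve}
Put $w(\alpha)\coloneqq(\alpha)_{D-1}$ and define
\[
\Theta(\alpha,E)\coloneqq\frac{\Det\bigl(T_\alpha+w(\alpha)E\bigr)}{\Det(T_\alpha)} .
\]
Let $\Theta_j$ be its homogeneous part of degree $j$ in $E$. Although the denominator can have exponential degree in $\alpha$, it cancels completely.

\begin{proposition}\label{prop:polynomial}
The coefficients of $\Theta_j$ are polynomials in $\alpha$ of degree at most $2jD$. For $0\le M\le D-2$,
\[
\Theta(-M,E)=\frac{\Phi_M\bigl(\dot T+w'(-M)E\bigr)}{\Phi_M(\dot T)},\qquad w'(-M)\neq0 .
\]
\end{proposition}
\begin{proof}
The coefficients are rational functions of $\alpha$. By Corollary~\ref{cor:nonsingular}, their only possible finite poles are the points $-M$, which are the simple roots of $w$. With $\delta=\alpha+M$ we have
\[
\Det\bigl(T_\alpha+w(\alpha)E\bigr)=\delta^{\deg\Phi_M}\Bigl(\Phi_M\bigl(\dot T+w'(-M)E\bigr)+O(\delta)\Bigr).
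\]
By Lemma~\ref{lem:transverse} there is no pole at $-M$, and the value is as stated.

To bound the degree, let $\alpha\to+\infty$ and substitute $t\mapsto(t-\alpha)/\sqrt\alpha$ in all $d$ arguments. This turns $T_\alpha$ into the Hankel tensor $\widetilde T_\alpha$ of a functional $\widetilde\cL$ with
\[
\widetilde\cL(1)=1,\qquad\widetilde\cL\bigl((1+t/\sqrt\alpha)W'-tW\bigr)=0 .
\]
This recursion shows that the moments of $\widetilde\cL$ tend to the Gaussian moments. By Corollary~\ref{cor:nonsingular}, $\widetilde T_\alpha$ tends to a nonsingular tensor. The substitution turns a fixed $E$ into a tensor $\widetilde E$ with entries $O(\alpha^{D/2})$. By relative invariance, $\Theta(\alpha,E)=\Det(\widetilde T_\alpha+w(\alpha)\widetilde E)/\Det(\widetilde T_\alpha)$. Hence $\Theta_j(\alpha,E)=O(\alpha^{3jD/2})$.
\end{proof}

\section{The complexity of the hyperdeterminant for strictly balanced formats}\label{sec:strict}

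Fix $d\ge3$. Assume that $k_1\ge d-1$ and that $\bk$ is cubical, or that $d=3$ and $\bk$ is strictly balanced with $k_1\ge2$. In these two cases set, respectively,
\[
\pi\coloneqq k_1-\Bigl\lfloor\frac{k_1}{d-1}\Bigr\rfloor,\qquad\pi\coloneqq\Bigl\lceil\frac{k_1+k_2-k_3}2\Bigr\rceil .
\]
Define
\begin{gather*}
a\coloneqq k_1-\pi,\qquad b\coloneqq\sum_{1<i<d}(k_i-\pi),\qquad N\coloneqq a+b,\qquad p_d\coloneqq k_d-N,\\
\bp\coloneqq(\pi,\dots,\pi,p_d),\qquad M\coloneqq(d-2)\pi+p_d-1 .
\end{gather*}
In both cases $\pi\ge1$ and $0\le p_d\le\pi$, so $0\le M\le D-2$. Moreover $b\ge a\ge\lfloor k_1/(d-1)\rfloor$, and the format $\bk-\bp$ is on-boundary.

\subsection{Isolating an on-boundary prism}

\begin{lemma}\label{lem:isolate}
The vector $\bp$ is a minimal $M$-singular vector. It is the only $M$-singular vector $\bp'$ such that $\bk-\bp'$ is balanced and $p_d'\le p_d$.
\end{lemma}
\begin{proof}
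We have $|\bp|-p_i\ge M+1$ for all $i$, with equality for $i=1,2$. Lowering any coordinate violates one of these two inequalities. This proves the first claim.

Given $\bp'$, let $\Sigma=\sum_{i<d}p'_i$. Balance gives $\sum_{i<d}(k_i-p_i')\ge k_d-p_d'\ge N$, that is, $\Sigma\le(d-1)\pi$. Since $\bp'$ is $M$-singular,
\[
(d-2)\pi+p_d\le\Sigma-\max_{i<d}p_i'+p_d'\le\frac{d-2}{d-1}\,\Sigma+p_d'\le(d-2)\pi+p_d .
\]
Equality holds throughout, so $\bp'=\bp$.
\end{proof}

Put $J\coloneqq2(N+1)D+1$. Let $\omega_1,\dots,\omega_J\in\bQ$ be the Lagrange weights that express the value at $-M$ of a polynomial of degree less than $J$ through its values at $1,\dots,J$.

\begin{theorem}\label{thm:transfer}
There is an integer $1\le e\le\deg\Det$, depending only on $\bk$, with the following property. Let $F$ be a triangular system of size $(a,b)$ and let $G$ be a bilinear form. There are tensors $E_1,E_2$ of format $\bk$ such that, if
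\begin{equation}\label{eq:transfer}
\sum_{\alpha=1}^J\omega_\alpha\,\frac{\Det\bigl(T_\alpha+w(\alpha)(\eps E_1+sE_2)\bigr)}{\Det(T_\alpha)}\equiv\theta_0(s)+\eps\,\theta_1(s)\mod(\eps^2,s^{N+1}),
\end{equation}
then $\theta_0(0)=1$ and
\[
e\cdot\Tr_F(G)=\sum_{j=0}^N\,[s^j]\,\frac{\theta_1(s)}{\theta_0(s)} .
\]
The map $(F,G)\mapsto(E_1,E_2)$ is affine-linear over $\bQ$ and can be computed in time polynomial in $n$.
\end{theorem}
\begin{proof}
For a point of $V_{\bp}$ write
\[
f_1=t^\pi x,\qquad f_2\cdots f_{d-1}=t^{(d-2)\pi}y,\qquad f_d=t^{p_d}z,
\]
with $x\in P_a$, $y\in P_b$ and $z\in P_N$. By Lemma~\ref{lem:transverse}, $\dot T$ restricts to $\cL(xyz)$, where $\cL$ is a nonzero rational multiple of $\cL_{\pi+1}$. The form $\cL(z^2)$ is definite on real polynomials. So there are rational polynomials $z_0\in P_N$ and $z_1,\dots,z_N\in tP_{N-1}$ with
\[
\cL(Wz_0)=W(0)\quad(W\in P_N),\qquad\cL(t^iz_j)=\delta_{ij}\quad(1\le i,j\le N).
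\]
Since $z_0(0)=\cL(z_0^2)\ne0$, they form a basis of $P_N$. The slice of $\dot T|_{V_{\bp}}$ at $z_0$ is $x_0y_0$. Its slices at $z_1,\dots,z_N$ are $F_j^\circ=[t^j](xy)+\cL(z_j)\,x_0y_0$, and they form a triangular system.

Define $E_1'$ and $E_2'$ to have zero entries outside the prism, and on $V_{\bp}$ by
\[
E_1'=G(x,y)\,\frac{z(0)}{z_0(0)},\qquad E_2'|_{z=z_0}=0,\qquad E_2'|_{z=z_j}=F_j-F_j^\circ\quad(1\le j\le N).
\]
Put $E_i=E_i'/w'(-M)$. Only the parts $\Theta_j$ with $j\le N+1$ enter \eqref{eq:transfer}. By Proposition~\ref{prop:polynomial}, its left side is therefore congruent to
\[
\Phi_M(\dot T+\eps E_1'+sE_2')\big/\Phi_M(\dot T).
\]

Factor this by Theorem~\ref{thm:cone}. Every nonzero entry of $E_1'$ has last index $p_d$, so $E_1'$ vanishes on each $V_{\bp'}$ with $p_d'>p_d$. By Lemma~\ref{lem:isolate}, only the factor of $\bp$ depends on $\eps$, and $e_{\bp}\ge1$.

Every nonzero $y\in P_b$ is a product of polynomials of degrees at most $k_2-\pi,\dots,k_{d-1}-\pi$. Hence a tensor on $V_{\bp}$ with slices $H_0(x,y),\dots,H_N(x,y)$ is singular exactly when $\Res(H_0,\dots,H_N)=0$. As $\Res$ is irreducible, the hyperdeterminant of this tensor is a nonzero constant times a positive power of $\Res$; compare \cite{DO}. Up to a constant, the factor of $\bp$ is thus
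\[
\Res\bigl(x_0y_0+\eps G,\ F^\circ+s(F-F^\circ)\bigr)^e
\]
for an integer $1\le e\le\deg\Phi_M$ that depends only on $\bk$. By Lemma~\ref{lem:trace},
\[
\theta_1/\theta_0\equiv e\cdot\Tr_{F^\circ+s(F-F^\circ)}(G)\mod s^{N+1},
\]
and the right side is a polynomial of degree at most $N$ in $s$. Evaluate it at $s=1$.
\end{proof}

\subsection{Applying Theorem \ref{thm:transfer} to arithmetic circuits}

\begin{corollary}\label{cor:strict-circuit}
Fix $d\ge3$. Let $\bk$ be cubical, or let $d=3$ and $\bk$ be strictly balanced. If $k_1\ge6(d-1)m^2$, then $\size(\per_m)\le n^{O(1)}\size(\Det)$.
\end{corollary}
\begin{proof}
We have $b\ge a\ge6m^2$, so Theorem~\ref{thm:permanent} applies. Run a circuit for $\Det$ over $\bC[\eps,s]/(\eps^2,s^{N+1})$, which multiplies its size by $O(N^2)$. Then $J$ copies compute the left side of \eqref{eq:transfer}, since the numbers $\Det(T_\alpha)$ are nonzero constants. Inverting $\theta_0$ needs no division, because $\theta_0(0)=1$. Multiplying by the constant $1/e$ gives each trace in Theorem~\ref{thm:permanent}.
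\end{proof}

\begin{remark}
Consider three-player games of on-boundary format $(d_1,d_2,d_3)$. The hypersurface component of the Nash discriminant variety is defined by the discriminant of the last player's equations; see \cite[Theorem 3.26]{APS} and \cite[Section 5]{NPST}. This is the hyperdeterminant of format $d_1\times d_2\times(d_3-1)$. Its degree has a closed formula, while the polynomial itself is $\VNP$-hard by Corollary~\ref{cor:strict-circuit}.
\end{remark}

\subsection{Applying Theorem \ref{thm:transfer} to integer tensors}

\begin{corollary}\label{cor:strict-count}
Fix $d\ge3$. Given a cubical tensor $T$ of order $d$ with nonnegative integer entries in unary, and a modulus in binary, it is $\sP$-hard to compute the residue of $|\Det(T)|$.
\end{corollary}
\begin{proof}
Let $A$ be an $m\times m$ matrix with entries $0$ and $1$, and take all $k_i=6(d-1)m^2$. Call a prime $q$ \emph{good} if $q>J+D$ and $q$ divides no denominator of the $\omega_\alpha$ or of the rational data in Theorems \ref{thm:permanent} and \ref{thm:transfer}. Only polynomially many primes are not good. By Theorem~\ref{thm:GKZ}(2), only polynomially many primes divide $e$. Fix a good prime $q$.

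We first show that $q\nmid\Det(T_\alpha)$ for $1\le\alpha\le J$. Suppose otherwise. The reduction of $\Det$ modulo $q$ is a nonzero polynomial. So there is a tensor $E$ over the valuation ring of $\overline{\bQ}_q$ such that $\Det(T_\alpha+uE)$ reduces to a nonzero polynomial in $u$. Its root $u=0$ lifts to a root in the maximal ideal. Take a singular point of the resulting tensor, scale each component to have integral coefficients one of which is a unit, and reduce. This gives a singular point of $T_\alpha$ over $\overline{\bF}_q$, contrary to Corollary~\ref{cor:nonsingular}.

We can therefore reduce \eqref{eq:transfer} modulo $q$. To compute its terms, choose integer tensors $S_0,S_1,S_2$ with entries in $[0,q)$ that are congruent to $T_\alpha$, $w(\alpha)E_1$ and $w(\alpha)E_2$. Write $\Det(S_0+\eps S_1+sS_2)=\sum c_{uv}\eps^us^v$. For integers $0\le i,j\le N+1$,
\[
\Det(S_0+qiS_1+qjS_2)\equiv\sum_{u+v\le N+1}c_{uv}\,q^{u+v}\,i^uj^v\pmod{q^{N+2}}.
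\]
The oracle gives the left sides up to sign. They are all congruent to the unit $c_{00}$ modulo the odd prime $q$, so we know them up to one common sign. Since $q>N+1$, interpolation gives $c_{uv}/c_{00}$ modulo $q$ for $u+v\le N+1$.

Theorems \ref{thm:transfer} and \ref{thm:permanent} now give $e\cdot\per(A)$ modulo $q$. The same computation for the identity matrix gives $e$ modulo $q$. So we find $\per(A)$ modulo every good prime that does not divide $e$. Polynomially many such primes, of polynomial magnitude, determine $\per(A)\le m!$. All queried tensors have nonnegative entries of polynomial magnitude.
\end{proof}

\subsection{Comparing circuit reductions with projections}
Our reductions differentiate a circuit for $\Det$. We close by showing that plain substitutions cannot replace them. The argument uses Newton iteration as in the theory of factors of circuits \cite{Bur}.

\begin{proposition}\label{prop:projection}
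Suppose that for each $m$ there is an affine-linear map $X\mapsto T(X)$, into the tensors of a balanced format with $m^{O(1)}$ entries, such that $\per_m(X)=\Det(T(X))$. Then $\VP=\VNP$ over $\bC$.
\end{proposition}
\begin{proof}
Write $\per_m=X_{11}H+R$, where $H$ is the permanent of the lower right block of size $m-1$. Choose $X^\circ$ with $\per_m(X^\circ)=0$ and $H(X^\circ)\ne0$. The differential of $\Det$ at $T(X^\circ)$ is then nonzero. By \cite[Chapter 1, Theorem 1.5]{GKZ}, this tensor has a unique singular point $\xi^\circ$ in $\prod_i\bP^{k_i}$, and the differential is a multiple of evaluation at $\xi^\circ$. For isolated singularities, the multiplicity of the dual hypersurface is the sum of the Milnor numbers \cite{Dim}. So the Hessian at $\xi^\circ$ is nondegenerate.

In an affine chart, the equations $T(X)(\xi)=0$ and $\mathrm d_\xi T(X)=0$ therefore have an invertible Jacobian with respect to $(X_{11},\xi)$ at $(X^\circ,\xi^\circ)$. Their local solution has $X_{11}=-R/H$. Newton's iteration with this fixed Jacobian gains one order in each step. Hence the Taylor polynomial of $R/H$ of order $m$ at $X^\circ$ has circuits of polynomial size. For $i,j\ge2$,
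\[
\frac{\partial^2(R/H)}{\partial X_{i1}\,\partial X_{1j}}=\frac{\partial\log H}{\partial X_{ij}} .
\]
Euler's identity, applied to homogeneous parts, now gives the Taylor polynomial of $\log(H/H(X^\circ))$ of order $m-1$. A truncated exponential gives $H=\per_{m-1}$. Each step preserves polynomial circuit size.
\end{proof}

\end{document}
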